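\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\CSP}{\mathsf{CSP}}
\newcommand{\HS}{\mathsf{HS}}
\newcommand{\pr}{\mathrm{pr}}

\title{Constraint metaquestions for infinite height 1 conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Whether an algorithm solves the constraint satisfaction problem $\CSP(\bbH)$ of a finite structure $\bbH$ often depends only on the height 1 identities satisfied by the polymorphisms of $\bbH$. Chen and Larose proved that testing $\bbH$ for a non-trivial, consistent, finite set of such identities is NP-complete. For the infinite sets that describe arc consistency and the basic linear programming relaxation, they obtained NP-hardness. The complexity of the first of these two problems has remained open, and the second was not known to be decidable. We prove that both are EXPTIME-complete, even on at most binary cores of bounded width. The lower bound comes from a generic hardness theorem for infinite height 1 conditions. The upper bound comes from a fixed point theorem, which shows that a structure with $n$ elements has symmetric polymorphisms of all arities as soon as it has them up to arity $n$. This proves a conjecture of Brady and Mui and answers a question of Carvalho and Krokhin.
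\end{abstract}

\maketitle

\section{Introduction}

Each finite relational structure $\bbH$ determines a \emph{constraint satisfaction problem} $\CSP(\bbH)$, which asks whether an input structure maps homomorphically to $\bbH$. The complexity of this problem is governed by the \emph{polymorphisms} of $\bbH$, that is, by the homomorphisms from powers of $\bbH$ to $\bbH$. Identities satisfied by polymorphisms separate the tractable cases from the NP-complete ones~\cite{Bulatov,Zhuk}, and they also describe the reach of particular algorithms. Arc consistency solves $\CSP(\bbH)$ exactly when $\bbH$ has totally symmetric polymorphisms of all arities~\cite{FV,DP}; one then says that $\bbH$ has \emph{width 1}, or \emph{tree duality}. The basic linear programming relaxation solves $\CSP(\bbH)$ exactly when $\bbH$ has symmetric polymorphisms of all arities~\cite{Kun}.

The \emph{metaquestion} for a set of identities is to decide whether a given structure has polymorphisms satisfying them. The main hardness theorem of Chen and Larose~\cite[Theorem 6.2]{CL} states that the metaquestion is NP-complete for every non-trivial, consistent, \emph{finite} set of height 1 identities. Bodirsky and Wei{\ss}~\cite{BW} recently extended the hardness to a promise version. For finite sets the theorem gives the exact complexity. However, the two algorithms above are described by infinite sets, and for these the method yields only NP-hardness~\cite[Corollary 6.10]{CL}. Moreover, it draws its hardness from the difficulty of recognising cores, so it gives no lower bound when the input is a core.

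Width 1 was known to be NP-hard to decide~\cite{LLT} and to lie in EXPTIME~\cite[Proposition 5.3]{CL}. Chen and Larose asked for this gap to be narrowed~\cite[Section 8]{CL}, and the complexity for cores is listed as open in~\cite{Bod}. For linear programming, decidability itself was open. Carvalho and Krokhin~\cite{CK} showed that a finite algebra lacking a symmetric term operation of some arity has, somewhere in its variety, a finite algebra with two automorphisms that share no fixed point. They asked whether this algebra can be taken to be a quotient of a subalgebra. Brady and Mui~\cite{BM} conjectured that symmetric operations of arities up to the size of the domain yield symmetric operations of all arities, and proved this for domains with at most four elements. For promise CSPs, Larrauri~\cite{Lar} proved the corresponding metaquestion undecidable.

This article settles both problems. Its principal results are the following.
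\begin{itemize}
\item A finite idempotent algebra has symmetric term operations of all arities if and only if every quotient of a subalgebra has an element fixed by all of its automorphisms (Theorem~\ref{thm:fixed}). The conjecture of Brady and Mui follows, as does a positive answer to the question of Carvalho and Krokhin for idempotent algebras. Idempotence cannot be dropped from that answer.

\item Solvability by the basic linear programming relaxation is decidable, and lies in EXPTIME (Theorem~\ref{thm:upper}).

\item We prove a generic hardness theorem for height 1 conditions that fail on all long directed cycles of prime length (Theorem~\ref{thm:generic}). The metaquestion is PSPACE-hard if the condition is consistent, and EXPTIME-hard if it holds in semilattices. Both bounds hold on at most binary cores of bounded width.

\item It is EXPTIME-complete to decide whether a structure has totally symmetric polymorphisms of all arities. The same is true for symmetric and for cyclic polymorphisms (Corollary~\ref{cor:complete}). In particular, none of these problems has a polynomial-time algorithm, with no complexity-theoretic assumption.
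\end{itemize}
Table~\ref{table} compares the last item with what was known.

\begin{table}[ht]
\begin{tabular}{|c||c|c|}
\hline
Polymorphisms of all arities & Previously & Here (also for cores)\\
\hline
totally symmetric & NP-hard, in EXPTIME & EXPTIME-complete\\
symmetric & NP-hard, decidability open & EXPTIME-complete\\
cyclic & NP-hard, decidable & EXPTIME-complete\\
\hline
\end{tabular}
\medskip
\caption{The earlier lower bounds follow from~\cite[Lemma 6.6]{CL} and do not apply to cores. Decidability in the cyclic case follows from~\cite{BKcyclic}.}
\label{table}
\end{table}

\section{Definitions, Notation and Terminology}

Structures have a finite universe and, unless we say otherwise, finitely many relations. As inputs, they are given by listing their elements and tuples. A structure is \emph{at most binary} if its relations have arity one or two, and it is a \emph{core} if all of its endomorphisms are bijective. The \emph{constants} are the one-element unary relations, and $\widehat{\bbH}$ is the expansion of $\bbH$ by all of them. A structure containing all constants is a core, and its polymorphisms are \emph{idempotent}: they satisfy $f(x,\dots,x)=x$. Polymorphisms preserve every relation that is \emph{pp-definable}, that is, definable using conjunction and existential quantification. We write $\bbD_p$ for the directed cycle on $\bbZ_p$ with arcs $(i,i+1)$.

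A \emph{height 1 identity} has the form $f(x_1,\dots,x_k)\approx g(y_1,\dots,y_n)$, where variables may repeat. A \emph{height 1 condition} is a finite or infinite set of such identities. A structure \emph{satisfies} the condition if the operation symbols can be interpreted by polymorphisms so that all of the identities hold.

\begin{definition}
Let $\cM$ be a height 1 condition.
\begin{itemize}
\item $\cM$ is \emph{non-trivial} if projections on a two-element set cannot satisfy it.
\item $\cM$ is \emph{consistent} if idempotent operations can satisfy it on each non-empty finite set.
\item $\cM$ \emph{holds in semilattices} if it can be satisfied on $\{0,1\}$ by interpreting each symbol as the minimum of some non-empty set of its arguments.
\item $\cM$ \emph{excludes long cycles} if, for all sufficiently large primes $p$, the digraph $\bbD_p$ does not satisfy $\cM$.
\end{itemize}
\end{definition}

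The first two notions are those of~\cite{CL}. The third implies the second, and the fourth implies the first.

An operation is \emph{cyclic} if it is invariant under cyclic shifts of its arguments, \emph{symmetric} if it is invariant under all permutations of them, and \emph{totally symmetric} if its value depends only on the set of arguments. We write $\cM_{\mathsf{cyc}}$, $\cM_{\mathsf{sym}}$ and $\cM_{\mathsf{TS}}$ for the conditions that ask for one such operation of each arity.

A \emph{set function} on $H$ is a map $\varphi$ from the non-empty subsets of $H$ to $H$. It is idempotent if $\varphi(\{a\})=a$ for all $a$. Given $R\subseteq H^r$, we say that $\varphi$ \emph{respects} a non-empty subset $U$ of $R$ if
\[(\varphi(\pr_1U),\dots,\varphi(\pr_rU))\in R.\]
A \emph{set polymorphism} of $\bbH$ is a set function that respects every non-empty subset of every relation. If $\varphi$ respects all such subsets of size at most $k$, then $(x_1,\dots,x_k)\mapsto\varphi(\{x_1,\dots,x_k\})$ is a totally symmetric polymorphism.

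Let $\bA$ be an algebra with universe $A$. We write $\HS(\bA)$ for the class of homomorphic images of subalgebras of $\bA$, and $R\leq\bA^X$ when $R$ is a non-empty subuniverse of the power $\bA^X$, with $X$ finite. Such an $R$ is \emph{subdirect} if it projects onto $A$ in each coordinate. For $x,y\in X$ and $B\subseteq A$, put
\[R_{xy}=\{(r(x),r(y)):r\in R\},\qquad B+R_{xy}=\{r(y):r\in R,\ r(x)\in B\}.\]
If $G$ is a group of permutations of $X$, then $R$ is \emph{$G$-invariant} if $r\circ g\in R$ for all $r\in R$ and $g\in G$. Recall that the congruence classes of an idempotent algebra are subuniverses.

\section{Known/Preliminary Results}

We collect here the results that our proofs rely on.

\begin{lemma}[{\cite[Lemma 6.4]{CL}}]\label{lem:core}
A structure satisfies a finite height 1 condition if and only if its core satisfies the condition by means of idempotent polymorphisms.
\end{lemma}

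The proof of this lemma applies unchanged to structures with infinitely many relations.

\begin{lemma}[\cite{FV,DP}; {\cite[Proposition 5.3]{CL}}]\label{lem:set}
A structure has width 1 if and only if it has a set polymorphism, if and only if it satisfies $\cM_{\mathsf{TS}}$. This property can be decided in EXPTIME.
\end{lemma}

A structure has \emph{bounded width} if its CSP is solved by local consistency checking; see~\cite[Section 3]{CL} for the formal definition.

\begin{theorem}[\cite{BKbw}, with \cite{Sze,Val}]\label{thm:bw}
Let $\bA$ be a finite idempotent algebra. At least one of the following holds.
\begin{enumerate}
\item Every structure on $A$ whose relations are subuniverses of powers of $\bA$ has bounded width.
\item Some $\bB\in\HS(\bA)$ with $|B|\geq2$ carries an abelian group structure for which $\{(a,b,c):a+b=c\}$ is a subuniverse of $\bB^3$.
\end{enumerate}
\end{theorem}

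\begin{theorem}\label{thm:23}
Let $\bbH$ be a core.
\begin{enumerate}
\item If $\bbH$ has idempotent polymorphisms $v,w$ of arities $3,4$ such that $v(y,x,x)$, $v(x,y,x)$, $v(x,x,y)$, $w(y,x,x,x),\dots,w(x,x,x,y)$ agree for all $x,y$, then $\bbH$ has bounded width~\cite{BKbw,KKVW}.
\item If $\bbH$ has bounded width, then the $(2,3)$-minimality algorithm decides $\CSP(\bbH)$~\cite{Barto}. This algorithm runs in time polynomial in the combined size of the instance and $\bbH$.
\end{enumerate}
\end{theorem}

Consider an instance of $\CSP(\bbH)$. A family of non-empty sets $P_v\subseteq H$, one for each variable $v$, is \emph{arc consistent} if, for every constraint $R(v_1,\dots,v_m)$ and every $i$, the $i$th projection of $R\cap(P_{v_1}\times\dots\times P_{v_m})$ equals $P_{v_i}$. Kozik proved that singleton arc consistency solves every CSP of bounded width. We use his theorem in the following form.

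\begin{theorem}[\cite{Kozik}]\label{thm:sac}
Let $\bbH$ have bounded width. Suppose that an instance of $\CSP(\bbH)$ has, for each variable $x$ and each $a\in H$, an arc consistent family with $P_x=\{a\}$. Then the instance has a solution.
\end{theorem}

\begin{theorem}[\cite{EH}]\label{thm:eh}
For all $m\geq2$ and $c,g\geq1$, there is a finite $m$-uniform hypergraph whose incidence graph has no cycle of length at most $g$, and in which every colouring of the vertices with $c$ colours has a monochromatic edge.
\end{theorem}

Our reductions start from two problems about automata. A \emph{tree automaton} here has an alphabet of symbols of rank at most $2$, a finite set $Q$ of states, a partial function $\sigma^Q:Q^r\to Q$ for each symbol $\sigma$ of rank $r$, and one accepting state. It accepts a ground term if the term evaluates to that state. Requiring a single accepting state loses nothing: one can add a new unary symbol that sends all accepting states to a new state.

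An \emph{inverse automaton} is a deterministic partial word automaton with one initial and one accepting state, in which every letter $\sigma$ acts as a partial injection and has a companion letter $\sigma^{-1}$ that acts as the inverse injection.

\begin{theorem}\label{thm:automata}
Deciding whether the automata in a given list, over a common alphabet, accept a common input is EXPTIME-complete for tree automata~\cite{Veanes} (see also~\cite{Seidl}), and PSPACE-complete for inverse automata~\cite{BMMW}.
\end{theorem}

\section{Fixed points and symmetric operations}\label{sect:fixed}

Throughout this section, $\cG$ is either the class of all finite groups or the class of all finite cyclic groups. Both are closed under subgroups and quotients.

\begin{definition}
A finite algebra $\bA$ has the \emph{fixed point property for $\cG$} if, whenever a group in $\cG$ acts by automorphisms on some $\bB\in\HS(\bA)$, there is an element of $B$ fixed by the whole group.
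\end{definition}

This property is inherited by all members of $\HS(\bA)$. The main result of the section is the following.

\begin{theorem}\label{thm:fixed}
For a finite idempotent algebra $\bA$, the following are equivalent:
\begin{enumerate}
\item $\bA$ has symmetric term operations of all arities;
\item $\bA$ has symmetric term operations of all arities $k\leq|A|$;
\item $\bA$ has the fixed point property for the class of all finite groups.
\end{enumerate}
The equivalence also holds for cyclic term operations and finite cyclic groups.
\end{theorem}

We shall construct term operations by finding constant tuples in invariant relations, as Barto and Kozik did for cyclic terms~\cite{BKcyclic}. We begin with two lemmas.

\begin{lemma}\label{lem:bw}
Let $\bA$ be a finite idempotent algebra with the fixed point property for $\cG$. Then alternative (1) of Theorem~\ref{thm:bw} holds.
\end{lemma}

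\begin{proof}
Suppose that alternative (2) holds, and take $b\neq0$ in $B$. Since $\{b\}$ is a subuniverse, so is $\{(a,c):a+b=c\}$. Thus translation by $b$ is an automorphism of $\bB$. It generates a cyclic group with no fixed point, a contradiction.
\end{proof}

\begin{lemma}\label{lem:loop}
Let $\bA$ be a finite idempotent algebra with the fixed point property for $\cG$, and let $S\leq\bA^m$ be subdirect. Suppose that a real-valued function $\mu$ on the subsets of $A$ satisfies
\[\mu(B+S_{ij})>\mu(B)\qquad\text{whenever } i\neq j \text{ and } \emptyset\neq B\subsetneq A.\]
Then $S$ contains a constant tuple.
\end{lemma}

\begin{proof}
We may assume that $m\geq2$. Put $L=2^{|A|}$. Start from a non-empty subset of $A$ and apply $L$ steps of the form $B\mapsto B+S_{ij}$, each with $i\neq j$. The sets obtained are non-empty. They are pairwise distinct until $A$ is reached, because $\mu$ increases, and $A+S_{ij}=A$. Hence the last set is $A$.

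Apply Theorem~\ref{thm:eh} with $c=|A|$ and $g=4L$. Order each edge of the hypergraph arbitrarily, and impose the constraint $S$ on it. This gives an instance of the CSP of the structure $\langle A;S\rangle$, which has bounded width by Lemma~\ref{lem:bw}. A solution is constant on some edge, and so provides a constant tuple of $S$. It therefore suffices to verify the hypothesis of Theorem~\ref{thm:sac}.

Fix a vertex $x$ and a value $a\in A$. Call the distance from $x$ in the incidence graph the \emph{depth}. There is no cycle of length at most $4L$, so each node other than $x$ of depth at most $2L$ has exactly one neighbour of smaller depth, its \emph{parent}. Put $P_x=\{a\}$. If a vertex $v\neq x$ has depth at most $2L$, let $e$ be its parent and $u$ the parent of $e$. Let $i$ and $j$ be the positions of $u$ and $v$ in $e$, and put $P_v=P_u+S_{ij}$. For all remaining vertices put $P_v=A$. By the first paragraph, $P_v=A$ also holds at depth exactly $2L$.

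Consider an edge $e$ of depth less than $2L$, with parent $u$ in position $i$. All other vertices of $e$ have $e$ as their parent. Restricting $S$ to the sets $P_v$ with $v\in e$ therefore leaves precisely the tuples whose $i$th entry is in $P_u$, and these project onto each of the sets. On any other edge, all of the sets equal $A$, and $S$ is subdirect. So the family is arc consistent.
\end{proof}

The next proposition is the heart of the proof. Its counting argument is akin to the known monotonicity of linear programming weights along the steps of an instance; see the appendix of~\cite{BM}.

\begin{prop}\label{prop:constant}
Let $\bA$ be a finite idempotent algebra with the fixed point property for $\cG$. Let $G\in\cG$ be a transitive group of permutations of a finite set $X$. Then every $G$-invariant $R\leq\bA^X$ contains a constant tuple.
\end{prop}

\begin{proof}
We use induction on $|A|$, the case $|A|=1$ being clear. By transitivity, all coordinate projections of $R$ are the same subuniverse. If it is proper, the induction hypothesis applies. So assume that $R$ is subdirect.

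Suppose that $\bA$ has a congruence $\theta$ other than equality and $A^2$. The image of $R$ in $(\bA/\theta)^X$ is $G$-invariant, so it contains a constant tuple. In other words, $R\cap C^X\neq\emptyset$ for some $\theta$-class $C$. This intersection is a $G$-invariant subuniverse of a power of the proper subalgebra on $C$, and induction applies again. So assume that $\bA$ is simple.

Regard $R_{xy}$ as a bipartite graph on two copies of $A$. Its connected components induce a congruence on each copy. By simplicity, either this graph is connected, or both congruences are equality and $R_{xy}$ is the graph of an automorphism. Write $x\sim y$ in the second case. Then $\sim$ is an equivalence relation on $X$. It is preserved by $G$, because
\begin{equation}\label{eq:inv}
R_{gx,gy}=R_{xy}\qquad(g\in G).
\end{equation}
Choose representatives $x_1,\dots,x_n$ of its classes. Let $\Gamma$ be the set of automorphisms whose graphs occur as $R_{xy}$ for some $x\sim y$.

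\medskip\noindent{\bf Claim 1.} {\em $\Gamma$ is a group belonging to $\cG$.}

Let $K\leq G$ be the stabiliser of the class of $x_1$. For $g\in K$, let $\alpha_g$ be the automorphism with graph $R_{x_1,gx_1}$. By transitivity and~\eqref{eq:inv}, we have $\Gamma=\{\alpha_g:g\in K\}$. For $g,h\in K$ and $r\in R$, equation~\eqref{eq:inv} gives
\[r(ghx_1)=\alpha_h(r(gx_1))=\alpha_h\alpha_g(r(x_1)).\]
Hence $\alpha_{gh}=\alpha_h\alpha_g$. Thus $g\mapsto\alpha_{g^{-1}}$ is a homomorphism from $K$ onto $\Gamma$, which proves the claim.

\medskip
For $B\subseteq A$, put $\mu(B)=|\{r\in R:r(x)\in B\}|$. By transitivity, this number does not depend on $x$. Since $R$ is subdirect, $\mu(B)<\mu(A)$ when $B\neq A$.

\medskip\noindent{\bf Claim 2.} {\em We have $\mu(\gamma B)=\mu(B)$ for all $\gamma\in\Gamma$. If $x\not\sim y$ and $\emptyset\neq B\subsetneq A$, then $\mu(B+R_{xy})>\mu(B)$.}

If $R_{xy}$ is the graph of $\gamma$, then $r(x)\in B$ is equivalent to $r(y)\in\gamma B$. This gives the first statement. For the second, $r(x)\in B$ implies $r(y)\in B+R_{xy}$, so $\mu(B)\leq\mu(B+R_{xy})$. If equality held, the converse implication would also hold for all $r\in R$. Then $B$ on the left together with $B+R_{xy}$ on the right would be a union of components of the graph $R_{xy}$. This is impossible, as the graph is connected.

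\medskip
Let $W\leq\bA^n$ be the projection of $R$ to $x_1,\dots,x_n$. For $\gamma\in\Gamma$, let $\gamma W$ be the result of applying $\gamma$ to all entries of all tuples of $W$. Form the Cartesian product
\[S=\prod_{\gamma\in\Gamma}\gamma W\ \leq\ \bA^{n|\Gamma|}.\]
This relation is subdirect. A step $B\mapsto B+S_{ij}$ between coordinates of different factors sends each non-empty $B$ to $A$. A step between distinct coordinates of the factor $\gamma W$ sends $B$ to $\gamma(\gamma^{-1}B+R_{xy})$, for some $x\not\sim y$. By Claim 2, both kinds of step strictly increase $\mu$ on non-empty proper subsets. Lemma~\ref{lem:loop} now gives a constant tuple in $S$. This means that the set
\[C=\{a\in A:(a,\dots,a)\in\gamma W\text{ for all }\gamma\in\Gamma\}\]
is non-empty.

The set $C$ is a $\Gamma$-invariant subuniverse of $\bA$. By Claim 1 and the fixed point property, some $c\in C$ is fixed by $\Gamma$. As $(c,\dots,c)\in W$, there is an $r\in R$ with $r(x_i)=c$ for all $i$. Every $y\in X$ is equivalent to some $x_i$, so $r(y)=\gamma(c)$ for some $\gamma\in\Gamma$. Hence $r(y)=c$, and $r$ is constant.
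\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
We treat the two versions together. The implication (1) $\Rightarrow$ (2) is trivial.

For (2) $\Rightarrow$ (3), let a group in $\cG$ act on $\bB\in\HS(\bA)$, and let $b_1,\dots,b_k$ be an orbit. In the cyclic version, list it in the order given by a generator. We have $k\leq|A|$, so there is a $k$-ary symmetric (respectively, cyclic) term $s$. The element $s(b_1,\dots,b_k)$ is fixed by the group.

For (3) $\Rightarrow$ (1), fix $k$. Let $G$ be the group of all permutations (respectively, cyclic shifts) of $k$ coordinates, acting on $A^k$ with orbits $O_1,\dots,O_q$. The $k$-ary term operations form a $G$-invariant subuniverse $F_0$ of $\bA^{A^k}$. Let $F_l$ consist of the members of $F_0$ that are constant on each of $O_1,\dots,O_l$. Each $F_l$ is a $G$-invariant subuniverse. If $F_{l-1}$ is non-empty, then its projection to $O_l$ is invariant under the transitive group that $G$ induces on $O_l$, and this group is in $\cG$. By Proposition~\ref{prop:constant}, $F_l$ is non-empty. Any member of $F_q$ is a term operation of the required kind.
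\end{proof}

\begin{corollary}\label{cor:arity}
A structure $\bbH$ with symmetric polymorphisms of all arities $k\leq|H|$ has symmetric polymorphisms of all arities. Likewise, a clone on a finite set $D$ with symmetric operations of all arities $k\leq|D|$ has symmetric operations of all arities. Both statements also hold for cyclic operations.
\end{corollary}

\begin{proof}
Let $\bA$ be the algebra of idempotent polymorphisms of the core of $\bbH$, so that $|A|\leq|H|$. By Lemma~\ref{lem:core}, $\bbH$ has a $k$-ary symmetric (cyclic) polymorphism if and only if $\bA$ has such a term operation. Now apply Theorem~\ref{thm:fixed}. A clone on a finite set is the set of polymorphisms of a structure with possibly infinitely many relations, so the same argument covers clones.
\end{proof}

The symmetric statement for clones is the conjecture of Brady and Mui. The cyclic statements already follow from~\cite{BKcyclic}. The bound is best possible when $|H|$ is prime, as $\bbD_p$ shows~\cite[Proposition 5.4]{CL}.

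We can now answer the question of Carvalho and Krokhin. The next corollary is the only place where we use a consequence of the classification of finite simple groups, and nothing later depends on it. A similar reduction to simple groups occurs in~\cite{MS}.

\begin{corollary}\label{cor:two}
A finite idempotent algebra $\bA$ fails to have symmetric term operations of all arities if and only if some member of $\HS(\bA)$ has two automorphisms with no common fixed point.
\end{corollary}

\begin{proof}
Sufficiency is part of Theorem~\ref{thm:fixed}. For necessity, use that theorem to choose a group $G$ of least order that acts with no common fixed point on some $\bB\in\HS(\bA)$. Suppose that $N$ is a non-trivial proper normal subgroup. By minimality, the points fixed by $N$ form a non-empty subuniverse of $\bB$. Again by minimality, $G/N$ fixes a point of this subuniverse, a contradiction. Hence $G$ is simple. Every finite simple group is generated by two elements~\cite{AG}, and two generators give the required automorphisms.
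\end{proof}

Idempotence is necessary here. The unary algebra formed by all permutations of a three-element set is simple, has no proper subalgebra and has no non-identity automorphism. Yet it has no symmetric binary term operation.

\section{Positive complexity results}

The arity bound turns an infinite condition into a search problem of exponential size. We solve this problem by fixing values one at a time, a method attributed to Barto, Kozik and Mar\'oti in~\cite[Lemma 3.8]{CL}.

\begin{theorem}\label{thm:upper}
The metaquestions for $\cM_{\mathsf{sym}}$ and $\cM_{\mathsf{cyc}}$ are in EXPTIME.
\end{theorem}

\begin{proof}
Let the input $\bbH$ have size $N$. Find its core $\bbC$ by trying all self-maps of $H$. For each $k\leq|C|$, let $\bbG_k$ be obtained from $\widehat{\bbC}^{\,k}$ by identifying elements that differ by a permutation (respectively, a cyclic shift) of their coordinates. The homomorphisms from $\bbG_k$ to $\widehat{\bbC}$ correspond to the idempotent $k$-ary symmetric (cyclic) polymorphisms of $\bbC$. The structure $\bbG_k$ has size $N^{O(N)}$.

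Search for such a homomorphism as follows. Go through the elements of $\bbG_k$. For each one, look for a value such that the $(2,3)$-minimality algorithm does not reject when this value and the earlier ones are imposed as constants. Reject if there is no such value. At the end, check that the resulting map is a homomorphism. Accept if the search succeeds for every $k\leq|C|$. The total time is $N^{O(N)}$.

If the algorithm accepts, then $\bbC$ satisfies the condition by Corollary~\ref{cor:arity}, and hence so does $\bbH$. Conversely, suppose that $\bbH$ satisfies the condition. By Lemma~\ref{lem:core}, each $\bbG_k$ maps to $\widehat{\bbC}$. By Theorem~\ref{thm:fixed} and Lemma~\ref{lem:bw}, $\widehat{\bbC}$ has bounded width. By Theorem~\ref{thm:23}(2), every call to the $(2,3)$-minimality algorithm is then answered correctly, so every search succeeds.
\end{proof}

\section{Complexity hardness results}

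\subsection{A generic hardness result for infinite conditions}

The following theorem is the counterpart of~\cite[Theorem 6.2]{CL} for infinite conditions. Non-triviality is strengthened to the exclusion of long cycles. In return, the lower bound rises and it holds for cores.

\begin{theorem}\label{thm:generic}
Let $\cM$ be a height 1 condition that excludes long cycles.
\begin{enumerate}
\item If $\cM$ is consistent, then its metaquestion is PSPACE-hard.
\item If $\cM$ holds in semilattices, then its metaquestion is EXPTIME-hard.
\end{enumerate}
Both statements remain true for at most binary structures that contain all constants and have bounded width.
\end{theorem}

\begin{example}\label{ex}
The digraph $\bbD_p$ has no cyclic polymorphism $f$ of arity $p$, since there would be a loop at $f(0,1,\dots,p-1)$. Hence $\cM_{\mathsf{TS}}$, $\cM_{\mathsf{sym}}$ and $\cM_{\mathsf{cyc}}$ exclude long cycles. They also hold in semilattices, so part (2) applies to them. Part (1) applies to the union of any one of them with a consistent height 1 condition on new symbols, such as the quasi-Maltsev identities $m(y,y,x)\approx m(x,y,y)\approx m(x,x,x)$.
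\end{example}

The main technical step is the next lemma. The device of arranging a prime number of automata in a cycle goes back to the work of Cho and Huynh on aperiodicity~\cite{CH}.

\begin{lemma}\label{lem:main}
Let $p\geq5$ be prime. From a list of $p$ tree automata, or of $p$ inverse automata, over a common alphabet, one can compute in polynomial time an at most binary structure $\bbB$ containing all constants, with the following properties:
\begin{enumerate}
\item $\bbB$ has bounded width;
\item if the automata accept no common input, then $\bbB$ has an idempotent set polymorphism;
\item if they accept a common input, then every height 1 condition satisfied by $\bbB$ is satisfied by $\bbD_p$;
\item in the case of inverse automata, each relation of $\bbB$ is unary or is the graph of a partial injection.
\end{enumerate}
\end{lemma}

\begin{proof}
Index the automata by $\bbZ_p$. Let their state sets $Q_i$ be pairwise disjoint, and let $e_i$ be their accepting states. Put $H=\{\bot\}\cup\bigcup_iQ_i$ with $\bot$ a new element, and $E=\{e_i:i\in\bbZ_p\}$. We first define a structure $\bbH$ on $H$. It contains all constants and the relation
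\[K=\{(e_i,e_{i+1}):i\in\bbZ_p\}\cup\{(\bot,\bot)\}.\]
For tree automata, it also contains, for each symbol $\sigma$ of rank $r$, the relation
\[T_\sigma=\bigcup_i\mathrm{graph}(\sigma^{Q_i})\ \cup\ \{(x_1,\dots,x_r,y)\in H^{r+1}:x_l=\bot\text{ for some }l\leq r\}.\]
For inverse automata, it instead contains the set $S$ of the $p$ initial states and, for each letter $\sigma$, the relation
\[T_\sigma=\bigcup_i\mathrm{graph}(\sigma^{Q_i})\ \cup\ \{(\bot,\bot)\}.\]

Call a non-empty set $X\subseteq H$ \emph{sparse} if it omits $\bot$ and has at most one element in each $Q_i$. For such a set, put $I(X)=\{i:X\cap Q_i\neq\emptyset\}$. If an input $t$ (a term or a word) leads to a state in every automaton, let $X_t$ be the set of these $p$ states. Call the sets $X_t$ \emph{reachable}. Thus $E$ is reachable if and only if the automata accept a common input. Call $X$ \emph{good} if it is sparse and either $I(X)\neq\bbZ_p$ or $X$ is reachable.

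Since $p$ is prime, $\bbZ_p$ acts freely by translation on its non-empty proper subsets. By choosing an element of one set in each orbit, we obtain a choice function $c$ with
\[c(I)\in I,\qquad c(I+1)=c(I)+1\qquad(\emptyset\neq I\subsetneq\bbZ_p).\]
Put $c(\bbZ_p)=0$, and define a set function on $H$ by
\[\varphi(X)=\begin{cases}\text{the element of }X\cap Q_{c(I(X))}&\text{if $X$ is good,}\\ \bot&\text{otherwise.}\end{cases}\]
It is idempotent, so it respects the constants. The reduction does not need to compute it.

\medskip\noindent{\bf Claim 1.} {\em The function $\varphi$ respects every non-empty subset of every relation other than $K$.}

First consider tree automata. Let $U\subseteq T_\sigma$ be non-empty, with projections $X_1,\dots,X_r,Y$. If some $X_l$ is not good, then $\varphi(X_l)=\bot$, and we are done. Otherwise, every tuple in $U$ is a transition of one of the automata. Let $I$ be the set of indices of the automata that occur. The sets $X_l$ are sparse and the automata are deterministic, so $U$ has exactly one tuple for each $i\in I$. Hence $Y$ is sparse, and $I(X_l)=I(Y)=I$ for all $l$. If $I\neq\bbZ_p$, then $Y$ is good. If $I=\bbZ_p$, then each $X_l$ equals some $X_{t_l}$, and $Y=X_{\sigma(t_1,\dots,t_r)}$ is again good. In both cases, $\varphi$ selects the tuple of $U$ with index $c(I)$. This argument includes the case $r=0$.

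Now consider inverse automata. Every non-empty subset $X$ of $S$ is good, so $\varphi(X)\in X$. Let $U\subseteq T_\sigma$ be non-empty, with projections $X$ and $Y$. If $(\bot,\bot)\in U$, then neither projection is good. Otherwise $U$ is the graph of a bijection from $X$ to $Y$ that preserves indices. So $X$ is sparse if and only if $Y$ is, and then $I(X)=I(Y)$. Also, $X$ is reachable if and only if $Y$ is, as one sees by appending $\sigma$ or $\sigma^{-1}$ to a word. Thus either both sets are good and $\varphi$ selects a pair of $U$, or neither is good and $\varphi$ gives $(\bot,\bot)\in T_\sigma$.

\medskip\noindent{\bf Claim 2.} {\em The function $\varphi$ respects every non-empty subset of $K$, except possibly the $p$-element set $K\cap E^2$. It respects that set as well if $E$ is not reachable.}

If a subset $U$ contains $(\bot,\bot)$, then $\varphi$ gives $(\bot,\bot)$. Otherwise $U=\{(e_i,e_{i+1}):i\in I\}$ for some $I$. If $I\neq\bbZ_p$, then both projections are good, and $\varphi$ gives
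\[(e_{c(I)},e_{c(I+1)})=(e_{c(I)},e_{c(I)+1})\in K.\]
If $I=\bbZ_p$, then both projections equal $E$. When $E$ is not reachable, $\varphi$ gives $(\bot,\bot)$.

\medskip\noindent{\bf Claim 3.} {\em Every reachable set is pp-definable in $\bbH$.}

We use induction on the input. For a term $t=\sigma(t_1,\dots,t_r)$, no $X_{t_l}$ contains $\bot$, and therefore
\[X_t=\{y:\ (x_1,\dots,x_r,y)\in T_\sigma\text{ for some }x_1\in X_{t_1},\dots,x_r\in X_{t_r}\}.\]
For words, the empty word gives $S$, and $X_{t\sigma}$ is the image of $X_t$ under $T_\sigma$.

\medskip
For inverse automata, put $\bbB=\bbH$; property (4) is then evident. For tree automata, we remove the ternary relations. For each $\sigma$ of rank $2$, add a disjoint copy of $T_\sigma$ to the universe, and replace the relation $T_\sigma$ by the three binary relations $\{(u,u_l):u\in T_\sigma\}$, for $l=1,2,3$. Add constants for the new elements, and call the result $\bbB$. Every relation of $\bbH$ is pp-definable in $\bbB$. Extend $\varphi$ to subsets $U$ of the copy of $T_\sigma$ by
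\[\varphi(U)=(\varphi(\pr_1U),\varphi(\pr_2U),\varphi(\pr_3U)),\]
which lies in $T_\sigma$ by Claim 1, and extend it arbitrarily to all remaining sets. The extension is idempotent and respects all non-empty subsets of the new relations. Thus Claims 1--3 hold for $\bbB$ in both cases.

Property (2) follows from Claims 1 and 2. Since $p\geq5$, these claims also show that $\varphi$ always induces idempotent totally symmetric polymorphisms of arities $3$ and $4$. These satisfy the hypothesis of Theorem~\ref{thm:23}(1), which gives property (1). Finally, suppose that the automata accept a common input. By Claim 3, all polymorphisms of $\bbB$ preserve $E$. Their restrictions to $E$ are polymorphisms of $\langle E;K\cap E^2\rangle\cong\bbD_p$, and they satisfy the same identities. This gives property (3).
\end{proof}

It remains to pass from a set polymorphism to the condition $\cM$.

\begin{lemma}\label{lem:transfer}
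Let $\bbB$ have a set polymorphism $\varphi$, and let $\cM$ be a height 1 condition. Then $\bbB$ satisfies $\cM$ in each of the following cases:
\begin{enumerate}
\item $\cM$ is consistent, and each relation of $\bbB$ is unary or is the graph of a partial injection;
\item $\cM$ holds in semilattices.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix idempotent operations on $\{0,1\}$ that satisfy $\cM$; in case (2), take them to be minima. For such an operation $f$ of arity $k$ and a tuple $a\in B^k$, define
\[f_a:\{0,1\}^B\to\{0,1\},\qquad f_a(\beta)=f(\beta(a_1),\dots,\beta(a_k)).\]
Let $D_f(a)\subseteq\{a_1,\dots,a_k\}$ be the set of coordinates on which $f_a$ depends. It is non-empty, because $f$ is idempotent. Put $f'(a)=\varphi(D_f(a))$.

Suppose that an identity of $\cM$, under an assignment of its variables in $B$, has sides $f(a)$ and $g(b)$. Then $f_a=g_b$, and so $f'(a)=g'(b)$. Thus the operations $f'$ satisfy $\cM$, and we only need to show that they are polymorphisms.

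In case (1), if all $a_i$ lie in a unary relation, then so does the set $D_f(a)$, and hence so does $f'(a)$. If all $a_i$ lie in the domain of a partial injection $\pi$, then $f_{\pi a}$ arises from $f_a$ by renaming variables, so $D_f(\pi a)=\pi D_f(a)$. When the graph of $\pi$ is a relation of $\bbB$, the function $\varphi$ respects the part of this graph over $D_f(a)$. Hence $f'(\pi a)=\pi f'(a)$.

In case (2), let $f$ be the minimum of the arguments with positions in $J$. Then $f'(a)=\varphi(\{a_j:j\in J\})$, which is a polymorphism because $\varphi$ is a set polymorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Fix $p_0\geq5$ such that $\bbD_p$ fails $\cM$ for every prime $p\geq p_0$. Take a list of $n$ automata: inverse automata for part (1), and tree automata for part (2). Choose a prime $p$ between $\max(n,p_0)$ and $2\max(n,p_0)$, and repeat one of the automata until the list has length $p$. Let $\bbB$ be the structure given by Lemma~\ref{lem:main}.

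If the automata accept no common input, then $\bbB$ satisfies $\cM$, by Lemmas~\ref{lem:main} and~\ref{lem:transfer}. If they accept a common input, then $\bbB$ fails $\cM$, by Lemma~\ref{lem:main}(3). As PSPACE and EXPTIME are closed under complement, the result follows from Theorem~\ref{thm:automata}.
\end{proof}

\subsection{Arc consistency and linear programming}

The upper and lower bounds now meet.

\begin{corollary}\label{cor:complete}
It is EXPTIME-complete to decide each of the following properties of a structure $\bbH$:
\begin{enumerate}
\item $\bbH$ has a set polymorphism, that is, arc consistency solves $\CSP(\bbH)$;
\item $\bbH$ has symmetric polymorphisms of all arities, that is, the basic linear programming relaxation solves $\CSP(\bbH)$;
\item $\bbH$ has cyclic polymorphisms of all arities.
\end{enumerate}
This remains true for at most binary cores of bounded width. It also remains true if the polymorphisms are required to be idempotent.
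\end{corollary}

\begin{proof}
Membership in EXPTIME is given by Lemma~\ref{lem:set} and Theorem~\ref{thm:upper}; for the idempotent versions, apply these to $\widehat{\bbH}$. Hardness is given by Theorem~\ref{thm:generic}(2) and Example~\ref{ex}. The structures used there contain all constants, so the same reduction serves for the idempotent versions.
\end{proof}

\section{Discussion}

The conditions that we have studied lie along the following chain of implications.
\begin{center}
semilattice polymorphism $\Rightarrow$ $\cM_{\mathsf{TS}}$ $\Rightarrow$ $\cM_{\mathsf{sym}}$ $\Rightarrow$ $\cM_{\mathsf{cyc}}$ $\Rightarrow$ bounded width
\end{center}
The metaquestions at the two ends are NP-complete~\cite{CL}, and the last one is in P for cores. The three in the middle are EXPTIME-complete, even for cores. In fact, Lemma~\ref{lem:main} shows that it is EXPTIME-hard to distinguish structures with a set polymorphism from structures that fail $\cM_{\mathsf{cyc}}$. So every property lying between $\cM_{\mathsf{TS}}$ and $\cM_{\mathsf{cyc}}$ is EXPTIME-hard.

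For fixed $k\geq2$, testing for a $k$-ary totally symmetric, symmetric or cyclic polymorphism is NP-complete~\cite[Corollary 6.10]{CL}. Taking $k=p$ in Lemma~\ref{lem:main} shows that all three problems become EXPTIME-hard when $k$ is part of the input, even in unary.

Finally, Theorem~\ref{thm:upper} contrasts with Larrauri's undecidability theorem for promise CSPs~\cite{Lar}. The induction in Proposition~\ref{prop:constant} passes to subalgebras and quotients, and this has no direct analogue for the polymorphisms of a promise template, which cannot be composed.

\section{Open issues}

\begin{itemize}
\item Our set function sends most sets to an element $\bot$ outside them. The reduction therefore says nothing about \emph{conservative} set polymorphisms, for which~\cite{CL} gives NL-hardness and membership in EXPTIME. What is their complexity?

\item Is the bound in Theorem~\ref{thm:generic}(1) attained? That is, does some consistent condition that excludes long cycles have its metaquestion in PSPACE?

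\item Solvability by linear programming combined with the affine integer relaxation is undecidable for promise CSPs~\cite{Lar}. Can the method of Section~\ref{sect:fixed} be extended to decide it for ordinary CSPs?
\end{itemize}

\end{document}
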